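\documentclass[amsmath,amssymb,onecolumn,notitlepage,aps,pre]{revtex4-1}

\begin{document}

\title{Proof of existence and stability of dark pulse Kerr combs in normal dispersion resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Lugiato-Lefever equation with normal dispersion and a continuous-wave pump has stable dark pulse Kerr combs made of interlocked switching waves. We construct a stable stationary switching wave at a detuning $\theta_*$ between $1.75$ and $1.76$, where its tail starts to oscillate. On an interval of detunings above $\theta_*$ the dark pulses undergo collapsed snaking, change stability at every fold, and include infinitely many nonlinearly stable states at the Maxwell point. Just below $\theta_*$ the corresponding broad pulses are all unstable. A sufficiently long resonator supports any prescribed number of coexisting stable combs. The proof uses no computer, and it applies in a regime that has no modulational instability.
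\end{abstract}

\maketitle

\noindent A Kerr microresonator pumped by a continuous-wave (cw) laser can emit a frequency comb \cite{delhaye}. In the time domain a coherent Kerr frequency comb (KFC) is a stationary solution of the Lugiato-Lefever equation (LLE) \cite{ll}, and it can be observed only if that solution is stable. For anomalous group velocity dispersion (GVD) the relevant solutions are bright solitons \cite{herr}. Their existence and stability have been proved by perturbing the soliton of the nonlinear Schr\"odinger equation \cite{bengel,bdr25}.

For normal GVD, experiments find dark pulses instead \cite{xue}. Parra-Rivas, Gomila, Knobloch, Coen and Gelens \cite{source} identified these as pairs of switching waves (SWs), that is, fronts between the two stable homogeneous states, held together by their oscillatory tails. By numerical continuation they found stable and unstable pulses alternating on a branch that collapses onto the Maxwell point, where a single SW is at rest. This picture has since been developed numerically \cite{pr16,pr21}, SW motion has been measured \cite{garbin}, and the Maxwell point has been approximated by formal expansions \cite{wang}.

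Much less has been proved. Godey \cite{godey} constructed solutions of small amplitude, and Mandel and Reichel \cite{mandel} obtained global branches of periodic solutions. Neither result gives an SW or a stable dark pulse. Knobloch and Wagenknecht \cite{kw} derived collapsed snaking in general reversible systems, assuming that a nondegenerate front exists. Bengel and de Rijk \cite{bdr26} recently constructed dark pulses for a weak, periodically modulated pump. They left the stability of these pulses open, and they list the construction of soliton combs with normal GVD and a constant pump as an open problem. Here we solve that problem, including stability, on an interval of detunings. The new steps are the existence and the stability of the SW. The passage from the SW to pulses follows known methods \cite{kw,lin,s98,ss}.

In the normalization of \cite{source} the LLE is
\begin{equation}\label{lle}
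\partial_t u=-(1+i\theta)u+i|u|^2u+u_0-i\partial_\tau^2u ,
\end{equation}
with slow time $t$, fast time $\tau$, detuning $\theta$ and pump amplitude $u_0>0$. The intensity $I=|u|^2$ of a homogeneous steady state (HSS) is a root of
\[
C(I)=I\,[1+(I-\theta)^2]-u_0^2 .
\]
When there are three roots we call the states $u_b,u_m,u_t$, in order of increasing intensity. A perturbation $e^{ik\tau+\lambda t}$ of an HSS obeys
\begin{equation}\label{disp}
(\lambda+1)^2=I^2-(k^2+2I-\theta)^2 .
\end{equation}
We work with $\theta<2$. Then $\mathrm{Re}\,\lambda\ge0$ requires $I\ge1$, in which case the right side is largest at $k=0$ and equals $1-dC/dI$ there. So $u_b$ and $u_t$ are linearly stable, and there is no modulational instability (MI).

We call a nonconstant stationary solution \emph{stable} if $0$ is an algebraically simple eigenvalue of its linearization, the remaining spectrum lies in a half-plane $\mathrm{Re}\,\lambda\le-\mathrm{const}<0$, and every small $H^1$ perturbation relaxes exponentially to a translate of the solution. We call it \emph{unstable} if it has a positive eigenvalue. Our result is that there are $\theta_*\in(1.75,1.76)$ and $\epsilon>0$ with the following four properties.

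(i) For $|\theta-\theta_*|<\epsilon$ there is a Maxwell point $u_0=u_M(\theta)$, analytic in $\theta$, at which Eq.~(\ref{lle}) has a stable stationary SW $u_{sw}$ from $u_b$ to $u_t$. At this point $I_b>1$ if $\theta<\theta_*$, and $I_b<1$ if $\theta>\theta_*$.

(ii) For $\theta_*<\theta<\theta_*+\epsilon$ there is a smooth branch of even dark pulses $u=u_{sw}(|\tau|-\ell)+O(e^{-\alpha\ell})$, defined for all large half-widths $\ell$, with
\begin{equation}\label{snake}
u_0(\ell)=u_M+Ke^{-2\alpha\ell}\cos(2\beta\ell+\phi)+O(e^{-3\alpha\ell}),\qquad
(\alpha+i\beta)^2=2I_b-\theta+i\sqrt{1-I_b^2}.
\end{equation}
Here $K\neq0$, $\alpha,\beta>0$, and the expansion may be differentiated once. The pulse is stable where $du_0/d\ell<0$ and unstable where $du_0/d\ell>0$. In particular, infinitely many stable pulses coexist at $u_M$.

(iii) For $\theta_*-\epsilon<\theta<\theta_*$ the corresponding branch exists, but for large $\ell$ it has no folds and is unstable.

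(iv) For every $N$ there is a nonempty open set of parameters $(\theta,u_0)$ for which a resonator with any sufficiently large roundtrip $L$ has at least $N$ dark pulse KFCs of different widths. Each has one pulse per roundtrip and is stable to $L$-periodic perturbations.

The idea is to work first on the line $I_b=1$, which separates monotone from oscillatory tails. There the stationary equation has a maximum principle, although the LLE itself does not. To expose it we set
\[
f=\sqrt{1+(\theta-1)^2},\quad \kappa=\sqrt{2-\theta},\quad
u=U+iV=\frac{\theta+i\kappa^2}{2f}(X-iY),\quad X=1+x,\quad Y=1-y .
\]
Then $I=(X^2+Y^2)/2$. With $W=(x,y)$, $J(w_1,w_2)=(-w_2,w_1)$ and a prime for $\partial_\tau$, Eq.~(\ref{lle}) becomes
\[
J\partial_tW=W''-F(W),\qquad
F=\big((I-\theta)X+Y-\kappa^2u_0/f,\ \ X-(I-\theta)Y-\theta u_0/f\big).
\]
The Jacobian of $F$ is
\[
M=\begin{pmatrix}a&-g\\-\gamma&d\end{pmatrix},\qquad
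a=I-\theta+X^2,\quad d=I-\theta+Y^2,\quad \gamma=XY-1,\quad g=\gamma+2 .
\]
Its eigenvalues are $2I-\theta\pm\sqrt{I^2-1}$ and its determinant is $dC/dI$. We also write $b=a-d=X^2-Y^2$ and $j=I-1=\gamma+(x+y)^2/2$.

Now take $u_0=f$ and $\theta=(7+s^2)/4$ with $0<s\le1/5$, so that $0.24\le\kappa^2<0.25$. Then $W_b=0$, $I_{m,t}=1+(1\mp s)^2/4$, and
\[
W_t=(x_t,y_t)=\frac{(1+s)^2}{2(5-2s+s^2)}\,(3-s,\ 1+s).
\]
Both components increase with $s$. Hence $x_t\le63/145<0.435$, $y_t\le27/145<0.187$, and $y_t/x_t\le3/7$.

In the coordinates $(x-4y/3,\,y)$ the off-diagonal entries of $-M$ are $\gamma$ and $(25-7XY-12b)/9$. Consider the rectangle in these coordinates with opposite corners $W_b$ and $W_t$. On it $\gamma=x(1-y)-y\ge0.06x$. The second entry decreases with $X$ and increases with $Y$, and $25-7XY-12b=1737/145^2>0$ at $(X,Y)=(208,118)/145$. Thus both entries are nonnegative on the rectangle and positive away from $W_b$.

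We can therefore use the theorem on bistable waves in monotone systems \cite[Ch.~3]{volpert}. It assumes that the off-diagonal entries of $-DF$ are nonnegative on the rectangle between two zeros of $F$, that the eigenvalues of $DF$ at these zeros have positive real parts, and that the other zeros in the rectangle are finite in number, each with $DF$ irreducible and having a negative eigenvalue. It yields a unique $c$ and, up to translation, a unique monotone solution of
\begin{equation}\label{tw}
W''+cW'=F(W),\qquad W(-\infty)=W_b,\quad W(+\infty)=W_t .
\end{equation}
The hypotheses hold because $\mathrm{tr}\,M>0$, while $\det M$ is positive at $W_b,W_t$ and negative at $W_m$. The speed $c(s)$ is an auxiliary quantity and is not the velocity of an optical front. When it vanishes, however, $W$ is a stationary SW of the LLE.

The speed and the suitably translated profile are continuous in $s$. To see this, note first that Eq.~(\ref{tw}) gives $|cW'|\le\sup|F|$. Near $W_t$ put $h=l\cdot(W_t-W)$, where the row vectors $l$ and $lM_t$ are positive. Then $h''+ch'\ge0$, so $|h'|\ge ch$, which bounds $c$ from above. The same argument at $W_b$ bounds it from below. Along a convergent sequence of values of $s$ in $(0,1/5]$, a subsequence of fronts therefore tends either to the unique front or to a chain $W_b\to W_m\to W_t$ with a common speed. Near $W_m$, the function $h=|l\cdot(W-W_m)|$ formed with the positive left eigenvector of $M_m$ satisfies $h''+ch'<0$. Its decay requires $c>0$ on the first link and $c<0$ on the second, so no such chain exists.

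To find the sign of $c$ we need the shape of the front. Write $W'=(p,q)$ and $r_1=q/p$. Monotonicity and the strong maximum principle give $p,q>0$ and $r_1\le3/4$. Differentiating Eq.~(\ref{tw}),
\begin{equation}\label{r1}
(e^{c\tau}p^2r_1')'=e^{c\tau}p^2\Pi_1,\qquad \Pi_1=gr_1^2-br_1-\gamma .
\end{equation}
Since $b'=2p(X+Yr_1)$ and $\gamma'=p(Y-Xr_1)$, we have
\[
\Pi_1'=(2gr_1-b)r_1'-S_1,\qquad S_1=p(1+r_1^2)(Y+Xr_1)>0 .
\]
The function $e^{c\tau}p^2r_1'$ tends to zero at both ends. At a negative minimum we would have $\Pi_1=0$, hence $2gr_1-b>0$ and $\Pi_1'<0$, which is impossible. So $r_1'\ge0$, and the front traces a convex curve. This curve lies in the triangle bounded by the chord from $W_b$ to $W_t$, the line $y=0$, and the line through $W_t$ along the positive eigenvector of $M_t$.

In the original variables, the equation for $V$ gives
\begin{equation}\label{speed}
c\int V'^2\,d\tau=\int\Gamma\,dV,\qquad \Gamma=(U^2+V^2-\theta)V+U-f ,
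\end{equation}
where $2fV'=\kappa^2p+\theta q>0$. Since $V<0$, the function $\Gamma$ is strictly concave in $U$. As $s\to0$ the triangle tends, in the $(U,V)$ plane, to the one with vertices $u_b=(4,-3)/5$, $u_t=(1,-1/2)$ and $(15,-10)/17$. On its sides
\begin{align*}
\Gamma(u_t-z(2,1))&=z^2(1/2-5z),&&0\le z\le1/10,\\
\Gamma(u_t-z(4,3))&=z^2(5/2-75z),&&0\le z\le1/34,\\
\Gamma(u_b+z(7,1))&=z(1/4-20z+50z^2),&&0\le z\le1/85 .
\end{align*}
Thus $\Gamma>0$ on this triangle except at $u_b$ and $u_t$, and $c(s)>0$ for small $s$.

At $s=1/5$ we instead maximize over $U$, which gives $\Gamma\le V^3-\theta V-1/(4V)-f$. Here $f^2=986/625$, $fV_b=-19/25$ and $fV_t=-68/125$. Therefore
\[
\int\Gamma\,dV\le\frac{4401}{24650}\cdot\frac{73119}{98600}+\frac14\ln\frac{95}{68}-\frac{27}{125}
<0.132400+0.083593-0.216<0 .
\]
So $c(1/5)<0$, and $c$ vanishes at $s_*=\sup\{s:c(s)>0\}$. We have obtained a stationary SW at $\theta_*=(7+s_*^2)/4\in(1.75,1.76)$.

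We next study the linearization about this SW. Its eigenvalue problem is
\begin{equation}\label{evp}
\mathcal Lw\equiv w''-Mw=\lambda Jw .
\end{equation}
The operator $\mathcal L$ is Fredholm of index zero and annihilates $W'$, so its adjoint has a real null vector $\psi\ne0$. Kato's inequality gives $\mathcal L^*|\psi|\ge0$, with absolute values taken componentwise. Pairing with $W'>0$ forces equality, and the strong maximum principle then gives $|\psi|>0$. No null vector can thus have a component that vanishes anywhere. Both kernels are therefore one-dimensional, and we may take $\psi=(\psi_1,\psi_2)>0$. We define
\begin{gather*}
r_2=\psi_1/\psi_2,\qquad R=r_1+r_2,\qquad D=r_1-r_2,\qquad n=p\psi_2,\\
k_1=p'/p,\qquad k_2=\psi_2'/\psi_2,\qquad \eta=k_2-k_1,\qquad \nu_i=r_i'/r_i .
\end{gather*}

The limits of these functions follow from the end states. At $W_b$ the matrix $M$ is a Jordan block with eigenvalue $\kappa^2$. As $\tau\to-\infty$, therefore, $q$ and $\psi_1$ are asymptotic to positive multiples of $e^{\kappa\tau}$, and $p$ and $\psi_2$ to positive multiples of $|\tau|e^{\kappa\tau}$. The coefficients cannot vanish, because positive solutions of $q''\le dq$ and $\psi_1''\le a\psi_1$ cannot decay at a higher exponential rate. Hence $r_i\to0$ at $-\infty$. At $+\infty$, positivity selects the slower of the two decay rates for all four components. So $\eta$ and $\nu_i$ tend to zero at both ends.

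Stability will follow from the estimates
\begin{equation}\label{key}
r_2\le\tfrac14,\qquad 0\le\eta\le0.69,\qquad \eta^2\le1.77R .
\end{equation}
We first show why they suffice, and then prove them.

Let $\lambda$ be an eigenvalue with $\mathrm{Re}\,\lambda\ge0$, and write $1+\lambda=\sigma+i\omega$. By conjugation we may assume $\omega\ge0$. The combinations $w_\pm=w_1\pm iw_2$ satisfy
\begin{equation}\label{pm}
[-\partial_\tau^2+2I-\theta\pm i(1+\lambda)]\,w_\pm=-(b/2\mp iXY)\,w_\mp ,
\end{equation}
and $|b/2\mp iXY|=I$. Multiply by $\bar w_\pm$ and integrate. The imaginary parts show that $w_+$ and $w_-$ have the same $L^2$ norm, which we set to $1$. Put $\bar\jmath=\int j|w_-|^2\ge0$. Since $I\le1.36$, the equation for $w_-$ and the Cauchy-Schwarz inequality give
\[
\sigma^2+(0.24+2\bar\jmath+\omega)^2\le1.36\,(1+\bar\jmath).
\]
As $\sigma\ge1$, this implies $\omega\le0.36$. It also gives $\sigma\le1.36$.

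Now factor out the translation mode by writing $w=PW'+(0,pZ)$. The first row of Eq.~(\ref{evp}), and the product of that equation with $\psi$, become
\begin{align*}
P''+2k_1P'&=-gZ-\lambda(r_1P+Z),\\
[\,n(RP'+Z'-\eta Z)\,]'&=\lambda n\,[(1-r_1r_2)P-r_2Z].
\end{align*}
Multiply the second equation by $\bar P$ and integrate by parts. Integrate the term $nZ'\bar P'$ by parts once more, using $n'/n=2k_1+\eta$, and eliminate $\bar P''$ with the first equation. This gives the identity
\begin{equation}\label{id}
\int n\Big[R|P'|^2+(g+\bar\lambda)|Z|^2-2\eta Z\bar P'
+\lambda(1-r_1r_2)|P|^2+(\bar\lambda r_1-\lambda r_2)Z\bar P\Big]d\tau=0 .
\end{equation}
There are no boundary terms, because $w$ decays exponentially and $\psi_2/p$ grows at most subexponentially.

Multiply Eq.~(\ref{id}) by $m=1-i\omega/2$ and take the real part. We have $\mathrm{Re}(m\lambda)\ge|\lambda|^2/2$, $\mathrm{Re}(m\bar\lambda)\ge-\omega^2/2$, $g\ge2$ and $r_1r_2\le3/16$. The real part of the bracket is therefore at least
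\[
R|P'|^2+(2-\omega^2/2)|Z|^2+\tfrac{13}{32}|\lambda P|^2-|m|\,|Z|\,\big(2\eta|P'|+R|\lambda P|\big).
\]
Since $(2-\omega^2/2)/|m|^2>1.874$, this form is positive definite whenever
\[
\eta^2/R+8R^2/13\le1.874 .
\]
By Eq.~(\ref{key}) we have $R\le1$, and the left side is below $1.77+0.099$ for $R\le0.4$ and below $1.191+0.616$ for $R\ge0.4$. Hence $P'=Z=\lambda P=0$, and so $\lambda=0$. The zero eigenvalue is algebraically simple because
\begin{equation}\label{N}
\mathcal N=\int\psi\cdot JW'\,d\tau=\int n(1-r_1r_2)\,d\tau>0 .
\end{equation}

We now prove Eq.~(\ref{key}), beginning with some bounds on the front. Convexity gives $y\le r_1x$ and $y\le3x/7$, and $I'>0$ gives $0\le j\le0.36$. Moreover $b=2(I-Y^2)\ge2j$ and $(1+\gamma)^2=I^2-b^2/4\le1+2j$. It follows that
\begin{equation}\label{geo}
0.385x\le\frac{x(4-3x)}7\le\gamma\le\min(x,j,0.32),\qquad
2\gamma+\gamma^2\le b\le3.22x,\qquad a\ge\kappa^2+3j .
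\end{equation}

The front also varies slowly. The stationary LLE reads $u''+if=(I-\theta+i)u$, and its squared modulus gives
\[
\kappa^2p'+\theta q'=2fV''=C(I)-|u''|^2\le j(j-1/4)^2 .
\]
Differentiating $p''=ap-gq$ gives $p'''=ap'-gq'+3Xp^2-2Ypq+Xq^2$, where the quadratic form is positive. At the positive maximum of $p'$ we thus have $q'\ge ap'/g$. Since $a/g\ge\kappa^2/2+1.2j$, we obtain there
\[
(0.45+2.1j)\,p'\le j(j-1/4)^2\le0.004\,(0.45+2.1j).
\]
The last inequality holds because $j(j-1/4)^2-0.0084j<0.0017$ on $[0,0.36]$. Hence $p'\le0.004$ everywhere, and integration gives
\begin{equation}\label{slow}
p^2\le0.008\,x,\qquad p\le0.059 .
\end{equation}

The adjoint equation gives $(\psi_2^2r_2')'=\psi_2^2\Pi_2$, where $\Pi_2=gr_2^2+br_2-\gamma$. At a maximum of $r_2$, and in the limit $\tau\to+\infty$, we have $\Pi_2\le0$. But $r_2\ge1/4$ would imply $16\Pi_2\ge2-7\gamma+4\gamma^2>0$. Thus $r_2\le1/4$. Furthermore $\Pi_2'=(2gr_2+b)r_2'+S_2$, with
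\begin{equation}\label{S2}
S_2=p\,[\,2r_2(X+Yr_1)-(1-r_2^2)(Y-Xr_1)\,]\le p\,(3.57r_2+1.68x-0.25).
\end{equation}

The Wronskian $\psi\cdot W''-\psi'\cdot W'$ is constant and hence zero. This fact and the equations for $p$ and $\psi_2$ give
\begin{equation}\label{eta}
R\eta=D'=r_1\nu_1-r_2\nu_2,\qquad (n\eta)'=ng\,(D-b/g).
\end{equation}
The ratio $b/g=(X^2-Y^2)/(1+XY)$ increases along the front. At a negative minimum of $n\eta$ we would have $(n\eta)''=ng[R\eta-(b/g)']<0$, which is impossible. So $\eta\ge0$, and consequently $D\ge0$.

For the upper bounds we divide the line at the point $\tau_0$ where $r_1=0.12$. For $\tau\le\tau_0$, Eq.~(\ref{geo}) gives $p''/p=a-gr_1\ge0$, so $k_1\ge0$. Equations (\ref{r1}) and (\ref{eta}) then imply
\[
\eta'\le2.32D-\eta^2,\quad D'\ge\eta D,\qquad
\nu_1'\le2.32r_1-\nu_1^2,\quad r_1'=\nu_1r_1 .
\]
The function $\Phi=\eta^2-1.55D$ obeys $\Phi'\le-2\eta\Phi$ and vanishes at $-\infty$, so it is nonpositive. The same argument applies to $\nu_1^2-1.55r_1$. This proves Eq.~(\ref{key}) for $\tau\le\tau_0$ and shows that $\nu_1(\tau_0)<0.46$.

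For $\tau\ge\tau_0$ it is enough to show that
\begin{equation}\label{nu}
\nu_1\le0.46,\qquad \nu_2\ge-0.69 .
\end{equation}
Indeed, Eq.~(\ref{eta}) then gives $\eta\le0.69$ and, since $r_1\ge0.12$,
\[
R\eta\le0.46\,(r_1+\tfrac32r_2)\le1.33\sqrt{r_1}\,(r_1+\tfrac32r_2)\le1.33R^{3/2}.
\]
To prove Eq.~(\ref{nu}) we differentiate $\nu_i'=\Pi_i/r_i-(2k_i+\nu_i)\nu_i$. At a critical point of $\nu_i$ the result is
\[
r_i\nu_i''=r_iB_i\nu_i+(-1)^iS_i,\qquad
B_i=2gr_i+2\gamma/r_i-(a+d)+k_i^2+(k_i+\nu_i)^2 .
\]
We use $a+d\le1/2+4\gamma+2(x+y)^2$ and $k_i^2+(k_i+\nu_i)^2\ge\nu_i^2/2$. At a positive maximum of $\nu_1$ or a negative minimum of $\nu_2$ we then have, with $r=r_i$,
\begin{equation}\label{ext}
|\nu_i|E\le S_i,\qquad E=4r^2-\tfrac12(1-\nu_i^2)r+2\gamma(1-r)^2-2r(x+y)^2 .
\end{equation}
If either part of Eq.~(\ref{nu}) fails, it fails at such an extremum. We show that this contradicts Eq.~(\ref{ext}).

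Suppose first that $\nu_1>0.46$ at a maximum, where $0.12\le r\le0.75$. We may replace $(1-\nu_1^2)/2$ by $0.395$ in $E$. By Eq.~(\ref{slow}) it suffices to prove
\begin{equation}\label{goal}
E>0.195\sqrt x\,(1+r^2)(Y+Xr).
\end{equation}
For $r\ge0.44$ we have $E/r\ge4r-1.17\ge0.59$. The right side divided by $r$ is at most $0.129(1+r^2)(1/r+1.435)$, which is convex and below $0.58$ at both ends of the range. For $r\le0.44$ the difference of the two sides decreases with $y$, so we may set $y=rx$. The claim becomes
\begin{equation}\label{goal2}
4r^2-0.395r+2(1-r)^3x-4r(1+r^2)x^2>0.195\sqrt x\,(1+r)(1+r^2),
\end{equation}
and $(1+r)(1+r^2)\le1+r+1.44r^2$. There are three cases.

(a) Let $x\ge0.15$. The left side is concave in $x$. It is at least $4.76r^2-1.41r+0.3$ at $x=0.15$, and at least $6.22r^2-3.91r+0.87$ at $x=0.435$. Both quadratics exceed $0.129(1+r+1.44r^2)$, since the differences have negative discriminants.

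(b) Let $x\le0.15$ and $r\ge1/4$. The two terms containing $x$ on the left have a nonnegative sum, and $4r^2-0.395r>0.076(1+r+1.44r^2)$.

(c) Let $x\le0.15$ and $r\le1/4$. Bounding $(1-r)^3$ by its tangent at $r=0.12$, we find that the left side is at least $r(4r-0.395)+(1.92-5.29r)x$. The right side is at most $0.195\sqrt x/(1-r)$. By the inequality of arithmetic and geometric means it suffices that
\[
4r(4r-0.395)(1.92-5.29r)(1-r)^2>0.195^2 .
\]
This product is log-concave and exceeds $0.04$ at $r=0.12$ and at $r=0.25$. This completes the proof of Eq.~(\ref{goal}).

Suppose next that $\nu_2<-0.69$ at a minimum. This point lies in a maximal interval on which $r_2'<0$, and the left end of the interval is finite because $r_2(-\infty)=0$. We claim that $r_2>0.05$ at that end. Otherwise $r_2\le0.05$ on the whole interval. At the minimum of $\psi_2^2r_2'$ on the interval we have $\Pi_2=0$ and $S_2>0$. But $\Pi_2=0$ and Eq.~(\ref{geo}) give $x<0.023$, and then Eq.~(\ref{S2}) gives $S_2<0$. This proves the claim. Since $\Pi_2\le0$ at the left end, $x\ge\gamma\ge2r_2^2>0.005$ there, and hence $x>0.005$ on the whole interval.

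At the minimum of $\nu_2$ we now have
\[
E\ge4r^2-0.262r+\tfrac27(1-r)^2x(4-3x)-4.09rx^2 .
\]
By Eqs.~(\ref{slow}) and (\ref{S2}), it suffices that this expression exceed both $0$ and $0.086(3.57r+1.68x-0.25)$. It is concave in $x$, so we check the ends of the range. At $x=0.005$ the two differences are at least $4r^2-0.274r+0.0056$ and $4r^2-0.582r+0.0263$. At $x=0.435$ both are at least $4r^2-2.02r+0.292$. All three discriminants are negative. This proves Eq.~(\ref{nu}), and with it Eq.~(\ref{key}).

To pass from eigenvalues to nonlinear stability we use a resolvent bound, as in \cite{stanislavova,bengel}. For $\mathrm{Re}\,\lambda\ge-1/2$, both operators on the left of Eq.~(\ref{pm}) have inverses of norm at most $2$. For large $|\lambda|$, one of these inverses is $O(1/|\lambda|)$. A Neumann series then bounds the resolvent uniformly for large $|\lambda|$ in this half-plane. The bound depends only on $\sup|u|$, so it also holds for the pulses and periodic states below. By Eq.~(\ref{disp}), the essential spectrum lies strictly in the left half-plane. Hence there is a spectral gap whenever $0$ is simple and is the only eigenvalue with $\mathrm{Re}\,\lambda\ge0$.

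The Gearhart-Pr\"uss theorem \cite{pruss} states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on the right half-plane. It gives decay on the spectral complement of the translation mode, in $L^2$, in the domain $H^2$, and by interpolation in $H^1$. Since $H^1$ is an algebra, the nonlinearity is smooth on it, and the standard orbital stability theorem \cite[Ch.~4]{kp} gives exponential convergence to a translate. The SW at $\theta_*$ is thus stable.

We can now leave the line $I_b=1$. Since $\int\psi\cdot W'>0$, the implicit function theorem continues the solution $(W,c)$ of Eq.~(\ref{tw}) analytically to all nearby $(\theta,u_0)$. Pairing its $u_0$ derivative with $\psi$ gives
\begin{equation}\label{mel}
\frac{\partial c}{\partial u_0}\int\psi\cdot W'\,d\tau=-\mathcal M,\qquad
\mathcal M=-\int\psi\cdot F_{u_0}\,d\tau=\frac1f\int(\kappa^2\psi_1+\theta\psi_2)\,d\tau>0 .
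\end{equation}
So $c=0$ defines an analytic curve $u_M(\theta)$. Near $s_*$ the function $c(s)$ is analytic and not identically zero. By the definition of $s_*$, it changes sign there from positive to negative. Hence $u_M>f$ just below $\theta_*$ and $u_M<f$ just above it, which gives the inequalities for $I_b$. The simple zero eigenvalue, the spectral gap and the signs of $\mathcal N$ and $\mathcal M$ persist along the curve. This proves (i).

We turn to the interlocking of two SWs. Fix $\theta\ne\theta_*$ close to $\theta_*$, and let $W$, $\mathcal L$ and $\psi$ refer to the SW at $u_M(\theta)$. Let $\Lambda=M_b^{1/2}$, and let $\alpha$ be the smallest real part of its eigenvalues, both of which are close to $\kappa$. As $\tau\to-\infty$,
\[
W=W_b+e^{\Lambda\tau}\xi+O(e^{2\alpha\tau}),\qquad
\psi=e^{\Lambda^T\tau}\xi^*+O(e^{2\alpha\tau}),
\]
and these expansions may be differentiated. The vectors $\xi$ and $\xi^*$ are continuous in $\theta$. The asymptotics found above show that $\xi_2>0$ and $\xi_1^*>0$ at $\theta_*$.

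An even pulse is obtained by reflecting a stationary solution $W+v$ on $[-\ell,\infty)$ whose derivative vanishes at $-\ell$. We fix its position by $W'(0)\cdot v(0)=0$ and treat $\rho=u_0-u_M$ as an unknown. The linear part of this problem is the map
\[
(v,\rho)\mapsto\big(\mathcal Lv-\rho F_{u_0},\ v'(-\ell),\ W'(0)\cdot v(0)\big),
\]
which has index zero. Its inverse exists and is bounded in supremum norms, uniformly for large $\ell$. Otherwise there would be a normalized sequence with $\ell\to\infty$ and images tending to zero. Its local limit solves $\mathcal Lv=\rho F_{u_0}$ on the line, so $\rho=0$ by Eq.~(\ref{mel}), and then $v=0$. Recentering where $|v|$ is nearly maximal would then give a nonzero bounded solution of $v''=M_bv$ or $v''=M_tv$, either on the line or on a half-line with a Neumann condition. No such solution exists.

The reflected tail $v_0=e^{-\Lambda(\tau+2\ell)}\xi$ satisfies the nonlinear problem up to errors $O(e^{-2\alpha\ell})$. The contraction principle gives a locally unique solution, smooth in $\ell$, with $v-v_0$ and $\rho$ of that order. It tends to the top HSS, since it stays close to this hyperbolic state. We pair the equation $\mathcal Lv=\rho F_{u_0}+O(|v|^2)$ with $\psi$ on $[-\ell,\infty)$. The left side gives the boundary term $(\psi'\cdot v-\psi\cdot v')(-\ell)$, and $\int|\psi||v|^2=O(e^{-3\alpha\ell})$. Thus
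\begin{equation}\label{bif}
\mathcal M\,(u_0-u_M)=-2\,\xi^*\cdot\Lambda e^{-2\Lambda\ell}\xi+O(e^{-3\alpha\ell}).
\end{equation}
The derivative $\partial_\ell v$ solves the linearized problem with boundary value $(\partial_\ell v)'(-\ell)=(W+v)''(-\ell)$. The same estimates give $\partial_\ell v=\partial_\ell v_0+O(e^{-2\alpha\ell})$, and the same pairing gives the derivative of Eq.~(\ref{bif}) with the same error.

For $\theta>\theta_*$ the real matrix $\Lambda$ has eigenvalues $\alpha\pm i\beta$ with $\beta>0$. Since $\xi$ and $\xi^*$ are nonzero, Eq.~(\ref{bif}) is Eq.~(\ref{snake}) with $K\ne0$. For $\theta<\theta_*$ the eigenvalues of $M_b$ are real, say $\alpha^2<\mu$. The leading term on the right of Eq.~(\ref{bif}) is then
\[
-2\alpha e^{-2\alpha\ell}\ \frac{\xi^*\cdot(\mu-M_b)\xi}{\mu-\alpha^2}.
\]
The numerator tends to $2\xi_1^*\xi_2>0$ as $\theta\to\theta_*$. Hence $du_0/d\ell>0$ for all large $\ell$.

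It remains to relate the stability of a pulse to this slope. Its eigenvalue problem splits into an even and an odd part, with Neumann and Dirichlet conditions at $-\ell$. By the resolvent bound, we need only consider a compact set of $\lambda$ in a half-plane $\mathrm{Re}\,\lambda\ge-\delta$ in which the SW has no spectrum other than $0$. For these $\lambda$, Eq.~(\ref{evp}) has exponential dichotomies on both half-lines, and they persist under the uniformly small change from $W$ to $W+v$.

Both boundary subspaces are transverse to the stable subspace at $W_b$, since otherwise reflection would produce an eigenfunction of the bottom HSS. When they are transported from $-\ell$ to $0$, they therefore converge to the unstable subspace of the SW problem, analytically in $\lambda$. So the Evans function of each part, whose zeros are its eigenvalues with their algebraic multiplicities, converges to that of the SW \cite{ss,kp}. By Rouch\'e's theorem each part has exactly one eigenvalue in the half-plane. The odd one is $0$, by translation invariance. The even one, $\lambda_\ell$, is real and tends to zero. The dichotomies also show that its adjoint eigenfunction $\psi_\ell$ tends to $\psi$, with uniform exponential decay.

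The function $z=\partial_\ell v-(W+v)'$ satisfies the Neumann condition at $-\ell$, tends uniformly to $-W'$, and solves
\[
z''-M(W+v)\,z=\frac{du_0}{d\ell}\,F_{u_0}.
\]
Pairing this equation with $\psi_\ell$ gives
\begin{equation}\label{lam}
\lambda_\ell=\Big(\frac{\mathcal M}{\mathcal N}+o(1)\Big)\frac{du_0}{d\ell}.
\end{equation}
Both constants are positive by Eqs.~(\ref{N}) and (\ref{mel}). Together with the nonlinear stability argument above, this proves (ii) and (iii).

Finally, we consider a resonator of finite length. By (ii) we can choose $N$ stable pulses of different widths at $u_M$. The linearization about each is invertible on even functions, so all of them persist in a neighborhood of $(\theta,u_M)$. Now center each pulse at $\tau=0$ and impose a Neumann condition at $\tau=L/2$. The limiting argument used above gives a uniformly bounded inverse for large $L$, and the pulse satisfies the new condition up to an exponentially small error. Contraction and reflection give an even $L$-periodic solution close to it. The periodic spectrum splits into a Neumann and a Dirichlet problem on $[0,L/2]$. By the same Evans function argument, now at the top HSS, their eigenvalues in $\mathrm{Re}\,\lambda\ge-\delta$ converge to the even and odd eigenvalues of the pulse. The odd one remains $0$ and the even one remains negative. This proves (iv).

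In summary, the cw-driven LLE with normal GVD has stable dark pulse KFCs, and they arise by the mechanism proposed in \cite{source}. They exist at detunings for which there is no MI, so MI is not needed for their existence or their stability. The proof also identifies an onset $\theta_*$ of collapsed snaking and places it between $1.75$ and $1.76$. We have not obtained an explicit value of $\epsilon$. The narrowest pulses, the larger detunings studied in \cite{source} and the breathing found there still rest on numerical evidence. Equations (\ref{bif}) and (\ref{lam}) reduce the study of broad pulses at those detunings to that of a single SW, but its oscillatory tail puts it beyond the maximum principle used here.

\end{document}
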